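\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremz}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\NN}{\overline N}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\title{The regularity of almost all edge ideals\\ beyond the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
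One vanishing Betti number says little about a given edge ideal, but it can determine the structure of a typical one. Engstr\"om and Orlich proved this for the finitely many \emph{parabolic} Betti numbers on each row $r\ge3$ of the Betti table: almost every graph for which such a number vanishes splits into $r-2$ cliques and an independent set, and its edge ideal has regularity $r-1$.

We show that on $n$ vertices the same holds for every $\beta_{j-r,j}$ with $2r-2\le j\le(c_r-\eps)n$, where $c_r>1/5$. On rows $3$, $4$ and $5$ we find the optimal constants, approximately $0.208$, $0.436$ and $0.619$, and we show that beyond them the typical regularity is unbounded. For large $r$ the optimal constant is $1-(1+o(1))/(2r)$. We also settle a conjecture of Engstr\"om and Orlich on small Betti numbers: it is true if its constant may depend on the Betti number, and false otherwise.
\end{abstract}

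\section{Introduction}

Let $G$ be a graph on $n$ vertices and $I_G$ its edge ideal. Row $r$ of the Betti table of $I_G$ consists of the numbers $\beta_{j-r,j}(I_G)$, which can be non-zero only if $2r-2\le j\le n$. The \emph{regularity} $\reg(I_G)$ is the index of the last non-zero row. A graph is an \emph{$(s,t)$-template} if its vertices can be partitioned into $s$ cliques and $t$ independent sets, some possibly empty.

Engstr\"om and Orlich~\cite{EO} call $\beta_{j-r,j}$ \emph{parabolic} if $r\ge3$ and
$$2r-2\le j\le 2r-2+\binom{r-1}2.$$
They proved that almost every graph for which a given parabolic Betti number vanishes is an $(r-2,1)$-template with $\reg(I_G)=r-1$. They also determined the typical regularity for the non-parabolic number $\beta_{2,5}$, and explained why their argument does not reach $\beta_{3,6}$.

In this paper we ask how far along the row their theorem remains true. The answer is linear in $n$, and for large $r$ it is nearly the whole row. Below, $j$ may depend on $n$, and ``almost every'' means a proportion tending to $1$, among labeled as well as among unlabeled graphs. Let $h$ be the binary entropy function, and let $q_k\in(\frac12,1)$ be the solution of $h(q_k)=1-1/k$.

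\begin{theoremz}[Theorems~\ref{thm:main1} and~\ref{thm:main2}]
There are constants $c_r>1/5$, for $r\ge3$, with
$$c_r=1-q_{r-1}^{\,r-1}\quad\text{for $r=3,4,5$},\qquad c_r=1-\frac{1+o(1)}{2r}\quad\text{as $r\to\infty$},$$
such that the following holds. If $\eps>0$ and $2r-2\le j\le(c_r-\eps)n$, then almost every graph $G$ with $\beta_{j-r,j}(I_G)=0$ is an $(r-2,1)$-template and has $\reg(I_G)=r-1$.
\end{theoremz}

The first three constants are optimal, and so is the asymptotic formula:

\begin{theoremz}[Theorems~\ref{thm:sharp} and~\ref{thm:phase}]
Let $r\ge3$, $k=r-1$ and $\eps>0$. If
$$\Big(\min\big\{1-q_k^k,\ \sqrt{1-1/k}\big\}+\eps\Big)n\le j\le n,$$
then almost every graph $G$ with $\beta_{j-r,j}(I_G)=0$ has $\reg(I_G)>r-1$. If moreover $r\le5$, then the regularity of almost every such graph exceeds any given constant.
\end{theoremz}

For each $r\ge6$ a gap remains between the two theorems. Its width is $o(1/r)$, but we do not prove that these rows have a sharp threshold.

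Our last result concerns Betti numbers that are small instead of zero. It was conjectured in the last section of~\cite{EO}, for parabolic Betti numbers and with $\alpha$ depending only on $C$.

\begin{theoremz}[Theorem~\ref{thm:conj}]
Fix $r\ge3$, $j\ge2r-2$ and $C>0$. There is an $\alpha$ such that almost every graph $G$ with $\beta_{j-r,j}(I_G)\le Cn^{j-1}$ can be turned into a graph $H$ with $\reg(I_H)=r-1$ by changing at most $\alpha n$ edges. No $\alpha$ depending only on $C$ works for all parabolic Betti numbers.
\end{theoremz}

\subsection{Outline of the paper}

Section~\ref{sec:background} collects what we need on graph limits and Betti numbers. In Section~\ref{sec:admissible} we replace the vanishing of a Betti number by a condition on induced matchings, and we maximize entropy under that condition. This shows that typical graphs are close to templates. In Section~\ref{sec:templates} we pass from approximate to exact structure, and Section~\ref{sec:main} contains the main results. Their sharpness is the subject of Section~\ref{sec:sharp}, and the conjecture is treated in Section~\ref{sec:small}. Section~\ref{sec:last} describes what is left open.

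\subsection{Relation to papers on hereditary families and random graphs}

The proof in~\cite{EO} forbids one critical induced subgraph and applies a theorem of Balogh and Butterfield~\cite{BB}. Norin and Yuditsky~\cite[Corollary~2.18]{NY} extended that theorem to hereditary families. For \emph{fixed} $j$ and labeled graphs, the template structure can also be deduced from their result and Lemma~\ref{lem:kimura} below. That route treats one hereditary family at a time and gives no explicit growth of $j$ with $n$.

We use graph limits instead, following Hatami, Janson and Szegedy~\cite{HJS}. Lemma~\ref{lem:greedy} is a weighted version of the analysis of Faudree's greedy algorithm by Bollob\'as and Nikiforov~\cite{BN}. The concavity argument for $r\le5$ is that of Lubetzky and Zhao~\cite{LZ}, and the counting in Section~\ref{sec:templates} is in the tradition of Kolaitis, Pr\"omel and Rothschild~\cite{KPR}.

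Betti tables of random graphs are studied in~\cite{BW,DN,EY}. Babson and Welker~\cite{BW} conjectured that, for certain sparse random flag complexes, the length of each row is governed by the smallest common neighborhood of a face, and they proved this for first homology over $\mathbb F_2$. Proposition~\ref{prop:random} is an asymptotic statement of this kind for constant edge probability and all rows.

\section{Background}\label{sec:background}

We fix a field and an integer $r\ge3$, and we write $k=r-1$ throughout. Graphs have vertex set $[n]$, and $n$ is assumed to be large. A \emph{template} is a $(k-1,1)$-template. Let $\cT(n)$ be the set of templates and $\cB_j(n)$ the set of graphs with $\beta_{j-r,j}(I_G)=0$. Counting the pairs between the parts gives
\begin{equation}\label{eq:T}
2^{(1-1/k)\binom n2}\le|\cT(n)|\le k^n2^{(1-1/k)n^2/2}.
\end{equation}

For a family $\cE$ of graphs put $\|\cE\|=\sum_{G\in\cE}|\Aut(G)|$. If $\cE$ is closed under isomorphism, it has $\|\cE\|/n!$ isomorphism classes. So to prove that almost no graph of $\cF$ lies in $\cE$, in both the labeled and the unlabeled sense, it suffices to show that $\|\cE\|=o(|\cF|)$. We then call $\cE$ \emph{negligible}.

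\subsection{Tools from graph theory: limits and entropy}

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$, and graphs are viewed as step graphons. We identify graphons at cut distance zero. The resulting space is compact, and subgraph densities are continuous on it; see~\cite{Lov}. The \emph{entropy} of $W$ is $\Ent(W)=\iint h(W)$. A \emph{limit} of a sequence of families $\cF(n)$ is a limit of graphs $G_t\in\cF(n_t)$ with $n_t\to\infty$.

It is proved in~\cite{HJS}, and it also follows from~\cite{CV}, that $\limsup\binom n2^{-1}\log_2|\cF(n)|$ is at most the maximum entropy of a limit, and that this maximum is attained. Applying this to the graphs far from a given graphon yields the following.

\begin{lemma}\label{lem:HJS}
Suppose that no limit of $\cF(n)$ other than $W_0$ has entropy at least $e_0$. Then for every $\eta>0$ there is a $\zeta>0$ such that at most $2^{(e_0-\zeta)\binom n2}$ graphs of $\cF(n)$ have cut distance at least $\eta$ from $W_0$.
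\end{lemma}

We also use Tur\'an's theorem for graphons~\cite[Chapter~16]{Lov}.

\begin{lemma}\label{lem:turan}
Let $\Gamma\subseteq[0,1]^2$ be symmetric and of measure at least $1-1/k$. If the $(k+1)$-tuples with all pairs in $\Gamma$ form a null set, then up to a null set $\Gamma$ is complete $k$-partite with parts of measure $1/k$.
\end{lemma}

The \emph{template graphon} $W^*$ has $k$ parts of measure $1/k$. It equals $1/2$ between different parts, $1$ inside the first $k-1$ parts, and $0$ inside the last. Its entropy is $1-1/k$.

\subsection{Combinatorial commutative algebra: induced matchings}

Let $\Ind(G)$ be the simplicial complex of independent sets of $G$. Hochster's formula~\cite{MS} reads
$$\beta_{j-r,j}(I_G)=\sum_{|S|=j}\dim\tilde H_{k-1}\big(\Ind(G[S])\big).$$

\begin{lemma}[{Woodroofe~\cite[Theorem~2]{Wo}}]\label{lem:wood}
The edge ideal of a $(d,1)$-template has regularity at most $d+1$. In particular, row $r$ vanishes for every template.
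\end{lemma}

For a set $X$ of vertices, let $\NN(X)$ be the set of vertices outside $X$ with no neighbor in $X$. An \emph{$s$-matching} is a tuple $(x_1,y_1,\dots,x_s,y_s)$ of distinct vertices which induces exactly the edges $x_ay_a$. Its \emph{remainder} is $\NN(x_1,\dots,x_s)$. The next lemma is a form of a theorem of Kimura~\cite[Theorem~3.1]{Ki}.

\begin{lemma}\label{lem:kimura}
If $S$ contains an $s$-matching and is disjoint from its remainder $R$, then $\tilde H_{s-1}(\Ind(G[S]))\ne0$. Hence $\beta_{j-s-1,j}(I_G)\neq0$ for $2s\le j\le n-|R|$.
\end{lemma}

\begin{proof}
The independence complex of the matching is the boundary of a cross-polytope, and its fundamental cycle has coefficient $\pm1$ on $\{x_1,\dots,x_s\}$. This face is maximal in $\Ind(G[S])$, so it occurs in no boundary.
\end{proof}

\section{Admissible graphs and admissible graphons}\label{sec:admissible}

\begin{definition}
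A graph is \emph{$\delta$-admissible} if the remainder of each of its $k$-matchings has at least $\delta n$ vertices. The set of these graphs is $\cA_\delta(n)$.
\end{definition}

By Lemmas~\ref{lem:wood} and~\ref{lem:kimura},
\begin{equation}\label{eq:sandwich}
\cT(n)\subseteq\cB_j(n)\subseteq\cA_\delta(n)\qquad\text{for $2k\le j\le(1-\delta)n$.}
\end{equation}
So one family controls all these Betti numbers at once.

For a graphon $W$ and $x,y\in[0,1]^k$, let $M(x,y)$ be the product of the $k$ values $W(x_a,y_a)$ and of the values of $1-W$ on all other pairs among the $2k$ points. Put
$$\nu(x)=\int\prod_{a=1}^k\big(1-W(x_a,z)\big)\,dz.$$
We call $W$ \emph{$\delta$-admissible} if $\nu(x)\ge\delta$ for almost all $(x,y)$ with $M(x,y)>0$.

\begin{lemma}\label{lem:limit}
Suppose that the graphs in $\cF(n)$ have $o(n^{2k})$ $k$-matchings with remainder smaller than $\delta n$. Then every limit of $\cF(n)$ is $\delta$-admissible.
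\end{lemma}

\begin{proof}
For a polynomial $P$, the integral $\int M\cdot P(\nu)$ is a linear combination of subgraph densities. By uniform approximation, $\int M\cdot\max\{\delta-\nu,0\}$ is therefore continuous in $W$. It is $o(1)$ on $\cF(n)$, so it vanishes on the limits.
\end{proof}

\subsection{Gray cliques}

A pair of points is \emph{gray} if $0<W<1$ on it. A \emph{gray clique} is a tuple $(x_0,\dots,x_k)$ all of whose pairs are gray.

\begin{lemma}\label{lem:gray}
If $W$ is $\delta$-admissible, then $\nu(x_1,\dots,x_k)\ge\delta$ for almost every gray clique $(x_0,\dots,x_k)$.
\end{lemma}

\begin{proof}
Suppose that the set $E$ of exceptions has positive measure. By $k+1$ applications of the Cauchy--Schwarz inequality, there is a set of positive measure of tuples $(x_a,x_a')_{0\le a\le k}$ whose $2^{k+1}$ transversals all lie in $E$. For such a tuple let
$$I=\{a\in[k]\mid W(x_a,x_a')=0\}.$$
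Put $y_a=x_a'$ for $a\in[k]\setminus I$. If $I=\{a\}$, put $y_a=x_0$. If $|I|\ge2$, take a permutation $\pi$ of $I$ without fixed points and put $y_a=x'_{\pi(a)}$ for $a\in I$.

Points with different indices form gray pairs. A pair $x_a,x_a'$ is used as an edge only if $W>0$ on it, and as a non-edge only if $W=0$ on it. Hence $M(x,y)>0$, while $\nu(x)<\delta$. Since $(x,y)$ is one of finitely many coordinate projections of the tuple, this happens on a set of positive measure, a contradiction.
\end{proof}

We measure the loss of entropy by
$$\ell=1-h(W),\qquad D(x)=\int\ell(x,z)\,dz,\qquad L=\int D=1-\Ent(W).$$
Since $\ell=1$ on non-gray pairs, the points that are not gray to $x$ have measure at most $D(x)$.

\begin{lemma}\label{lem:greedy}
If $L\le1/k$ and $D$ is not constant almost everywhere, then the gray cliques with $D(x_1)+\dots+D(x_k)<kL$ form a set of positive measure.
\end{lemma}

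\begin{proof}
Suppose that this set $E$ is null. Let $d_1<L$ be the essential infimum of $D$, and take $0<\eps<L-d_1$ with $\eps<(L-d_1-\eps)^2$. Put $R_1=[0,1]$. Given $R_a$ of positive measure, let $d_a$ be the essential infimum of $D$ on $R_a$. Choose $x_a\in R_a$ with $D(x_a)\le d_a+\eps$ such that the section of $E$ over $(x_1,\dots,x_a)$ is null. Let $R_{a+1}$ consist of the points of $R_a$ that are gray to $x_a$. Then $d_1\le d_2\le\cdots$ and $|R_a\setminus R_{a+1}|\le d_a+\eps$.

We claim that $\sum_{a\le m}(d_a+\eps)<kL$ for every $m\le k$. Granting this, the process continues until $R_{k+1}$, which has positive measure. Every $x_0\in R_{k+1}$ then gives a tuple in $E$, a contradiction.

Suppose that the claim first fails at $m$. Then $m\ge2$ and $d_m+\eps\ge L$. Put $w_a=d_a+\eps$ for $a<m$, put $w_m=kL-\sum_{a<m}w_a\le d_m+\eps$, and put $w_a=0$ for $m<a\le k$. We have $|R_a|\ge1-kL+\sum_{b\ge a}w_b$ for $a\le m$. With $d_0=0$ this gives
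\begin{align*}
L&\ge\sum_{a\le m}(d_a-d_{a-1})|R_a|\ge(1-kL)d_m+\sum_{a\le m}w_ad_a\\
&\ge(1-kL)L+\sum_{a\le k}w_a^2-\eps=L+\sum_{a\le k}(w_a-L)^2-\eps.
\end{align*}
The term $a=1$ alone exceeds $\eps$, which is a contradiction.
\end{proof}

\subsection{The template graphon maximizes entropy}

\begin{definition}
Let $\delta_k$ be the infimum of all $\delta>3\cdot2^{-k}$ such that no $\delta$-admissible graphon other than $W^*$ has entropy at least $1-1/k$. We put $c_r=1-\delta_k$.
\end{definition}

Admissibility becomes stronger as $\delta$ grows, so the stated property holds for all $\delta>\delta_k$. To bound $\delta_k$, let $u$ range over random variables with values in $[0,1]$, and put
$$\gamma_k=\sup\{\EE\,u^k\mid \EE\,h(u)\ge1-1/k\}.$$
These numbers do not increase with $k$. Taking $u=q_k$ shows that $\gamma_k\ge q_k^k$, and taking $u\in\{\frac12,1\}$ shows that $\gamma_k\ge1/k$. Since $q_2^2\approx0.792$ and $q_3^3\approx0.564$, we get $\gamma_k>3\cdot2^{-k}$ for all $k\ge2$.

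\begin{proposition}\label{prop:entropy}
The following hold:
\begin{enumerate}
\item[(a)] $\delta_k\le\gamma_k$ for all $k\ge2$;
\item[(b)] $\gamma_k=q_k^k$ for $k\le4$;
\item[(c)] $\delta_k\le(1+o(1))/(2k)$ as $k\to\infty$.
\end{enumerate}
In particular, $c_r\ge1-q_2^2>1/5$.
\end{proposition}

\begin{proof}
Let $W\ne W^*$ be $\delta$-admissible, with $\delta>3\cdot2^{-k}$ and $L\le1/k$. We first show that the gray cliques have positive measure.

If not, Lemma~\ref{lem:turan} applies to the gray pairs. It gives parts $V_1,\dots,V_k$ of measure $1/k$, with $W=1/2$ between them and $W\in\{0,1\}$ inside them. Choose $x_a,x_a'\in V_a$ independently at random. Then $\nu(x)\le2^{1-k}<\delta$. Define $I$ as in the proof of Lemma~\ref{lem:gray}. The construction there does not use $x_0$ when $|I|\ne1$, so admissibility forces $|I|=1$ almost surely. The events $a\in I$ are independent, so each has probability $0$ or $1$. Thus $W=W^*$, a contradiction.

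Now use Lemma~\ref{lem:greedy} if $D$ is not constant, and $D=L$ otherwise. Together with Lemma~\ref{lem:gray}, this gives a set of positive measure of tuples $(x_1,\dots,x_k)$, with all pairs gray, such that
\begin{equation}\label{eq:tuple}
D(x_1)+\dots+D(x_k)\le1\qquad\text{and}\qquad\nu(x_1,\dots,x_k)\ge\delta.
\end{equation}

(a) For such a tuple let $u=1-W(x_a,z)$, with $a\in[k]$ and $z\in[0,1]$ uniform. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:u}
\EE\,u^k\ge\nu(x_1,\dots,x_k),\qquad\text{while}\qquad \EE\,h(u)=1-\frac1k\sum_{a=1}^kD(x_a).
\end{equation}
Hence $\delta\le\gamma_k$.

(b) Write $s=t^{1/k}/(1-t^{1/k})$. The second derivative of $t\mapsto h(t^{1/k})$ has the sign of $(k-1)\ln s-1-s$. For $k\le4$ this is negative, since $3\ln s-s\le3\ln3-3<1$. So the function is strictly concave, and
\begin{equation}\label{eq:jensen}
\EE\,h(u)\le h\big((\EE\,u^k)^{1/k}\big),
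\end{equation}
with equality only for constant $u$. This proves (b).

(c) Fix $\eps>0$ and suppose that $\delta\ge(1+\eps)/(2k)$. We derive a contradiction for large $k$. Put $m=\lfloor k^{1/3}\rfloor$, and let $z_1,\dots,z_m$ be independent uniform points. By Fubini's theorem we can choose the tuple in~\eqref{eq:tuple} so that, almost surely, every gray clique among the $x_a$ and $z_t$ satisfies the conclusion of Lemma~\ref{lem:gray}.

Let $s(z)=\sum_a\ell(x_a,z)$ and $Z=\{z\mid s(z)>k/2\}$. Then $\int s\le1$ and $|Z|\le2/k$. For $z\notin Z$, concavity of $h$ shows that the average of the numbers $1-W(x_a,z)$ is at most $q_2<0.9$, so their product is at most $0.9^k$. Thus $|Z|\ge\delta-0.9^k\ge1/(3k)$, and the integral of $s$ outside $Z$ is at most $5/6$.

By Markov's inequality, with probability at least $1-\frac56-\frac{2m}k-\frac{m^2}k\ge\frac17$ the points $z_t$ avoid $Z$, are pairwise gray, and satisfy $\sum_ts(z_t)<m$. In that case fewer than $m$ of the $x_a$ fail to be gray to all the $z_t$. So the $z_t$ lie in a gray clique together with $k+1-m$ of the $x_a$, and therefore
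$$\int\prod_{t=1}^m\big(1-W(z_t,y)\big)\,dy\ge\delta.$$
Put $\theta=k^{-1/4}$ and $Y=\{y\mid\int W(z,y)\,dz\le\theta\}$. The part of the displayed integral outside $Y$ has expectation at most $(1-\theta)^m=o(1/k)$. Hence $\frac17(\delta-|Y|)\le o(1/k)$, and $Y$ has a subset $Y'$ of measure $(1+\eps/2)/(2k)$. By concavity, $D\ge1-h(\theta)$ on $Y'$. It follows that
$$L\ge2\int_{Y'}D-|Y'|^2\ge\frac{1+\eps/2-o(1)}k>\frac1k,$$
a contradiction.
\end{proof}

\section{Results on graphs close to a template}\label{sec:templates}

Let $\Pi=(V_1,\dots,V_k)$ be a partition of $[n]$. It is \emph{balanced} if all parts have size between $n/(2k)$ and $2n/3$. A pair of vertices is \emph{crossing} if they lie in different parts, and $e(\Pi)$ is the number of crossing pairs. A \emph{defect} of a graph is a non-edge inside one of $V_1,\dots,V_{k-1}$, or an edge inside $V_k$. Let $w(u,v)$ be $1/2$ on crossing pairs, $1$ inside $V_1,\dots,V_{k-1}$, and $0$ inside $V_k$.

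\begin{definition}
The partition $\Pi$ is an \emph{$\eta$-frame} of $G$ if:
\begin{enumerate}
\item[(1)] all parts have size within $\eta n$ of $n/k$;
\item[(2)] for all $S,S'\subseteq[n]$, the number of adjacent pairs in $S\times S'$ is within $\eta n^2$ of $\sum_{S\times S'}w$;
\item[(3)] moving one vertex to another part never lowers the number of defects by more than $\eta n$.
\end{enumerate}
We always take $\eta$ small, so frames are balanced.
\end{definition}

\begin{lemma}\label{lem:frame}
For every $\eta>0$, every large graph sufficiently close to $W^*$ in cut distance has an $\eta$-frame.
\end{lemma}

\begin{proof}
Two weighted graphs on $[n]$ that are close in cut distance are close in cut norm after relabeling~\cite[Theorem~2.3]{BCLSV}. So there is an equipartition satisfying (2) with $\eta^2/(10k)$ in place of $\eta$. It has at most $\eta^2n^2/10$ defects. Move vertices one at a time as long as (3) fails. This takes at most $\eta n/10$ moves, so (1) and (2) hold at the end.
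\end{proof}

Condition (2) gives the usual \emph{counting lemma}~\cite[Chapter~10]{Lov}. Let $S_1,\dots,S_m$ each lie in one part, and prescribe some edges and non-edges on a tuple in $S_1\times\dots\times S_m$. Then the number of tuples of distinct vertices obeying the prescription is $p\prod_t|S_t|+O_m(\eta n^m)$. Here $p$ is the product of $w$ over the prescribed edges and of $1-w$ over the prescribed non-edges.

A defect $uv$ is \emph{generic} if, in every part $V_b$ not containing it, each of the four possible adjacency patterns to $u$ and $v$ occurs on at least $|V_b|/8$ vertices. Given $\eps>0$, a vertex is \emph{heavy} if it lies in at least $\eps n$ defects. A $k$-matching is \emph{wide} if its remainder has fewer than $3\cdot2^{-k}n$ vertices.

\begin{lemma}\label{lem:wide}
There are $\kappa=\kappa(k)>0$ and $\kappa'=\kappa'(k,\eps)>0$ such that, in an $\eta$-frame with $\eta$ small enough in terms of $k$ and $\eps$:
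\begin{enumerate}
\item[(a)] the two ends of a generic defect lie together in at least $\kappa n^{2k-2}$ wide $k$-matchings;
\item[(b)] a heavy vertex lies in at least $\kappa'n^{2k-1}$ wide $k$-matchings.
\end{enumerate}
\end{lemma}

\begin{proof}
There are three cases. In each we fix one or two vertices of the matching and choose the others, which we call \emph{free}, from sets of linear size.
\begin{enumerate}
\item[(i)] The generic defect is an edge $uv$ in $V_k$. Put $x_k=u$ and $y_k=v$. Choose $x_a,y_a\in V_a\cap\NN(u,v)$ for $a<k$.
\item[(ii)] The generic defect is a non-edge $uv$, say in $V_1$. Put $y_1=u$ and $y_k=v$. Choose $x_1\in V_k$ adjacent to $u$ but not $v$, and $x_k\in V_k$ adjacent to $v$ but not $u$. Choose $x_a,y_a\in V_a\cap\NN(u,v)$ for $1<a<k$.
\item[(iii)] The vertex $v$ is heavy. By (3), it has at least $\eps n/2$ neighbors in $V_k$ and at least $\eps n/2$ non-neighbors in each other part. Put $y_k=v$. Choose a neighbor $x_k\in V_k$, and choose $x_a,y_a\in V_a\cap\NN(v)$ for $a<k$.
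\end{enumerate}
The conditions that remain for a $k$-matching involve only free vertices and have $p\ge2^{-2k^2}$. By the counting lemma, a positive proportion of the choices are $k$-matchings.

Apply the counting lemma again, for each $b$, with one more vertex $z\in V_b$ that is adjacent to no free $x_a$. In cases (i) and (iii) only $V_k$ contributes, and the average remainder has size at most $(2^{1-k}/k+O(\eta))n$. In case (ii) only $V_1$ and $V_k$ contribute, and the average is at most $((2^{-k}+2^{2-k})/k+O(\eta))n$. Both bounds are below $2.6\cdot2^{-k}n$. By Markov's inequality at least an eighth of these matchings are wide.
\end{proof}

\begin{lemma}\label{lem:random}
Fix a balanced partition $\Pi$ and a set of defects, and let each crossing pair be an edge independently with probability $1/2$.
\begin{enumerate}
\item[(a)] Any $t$ disjoint defects in one part are all non-generic with probability at most $e^{-tn/(65k)}$.
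\item[(b)] A permutation moving $s$ vertices is an automorphism with probability at most $2^{-sn/13}$. Consequently, $\EE\big(|\Aut(G)|\mathbf 1_E\big)\le2\sqrt{\mathbb P(E)}$ for every event $E$.
\end{enumerate}
Moreover, the sum of $2^{e(\Pi)}$ over all balanced partitions is at most $e^{O(\log^2n)}|\cT(n)|$.
\end{lemma}

\begin{proof}
(a) By Hoeffding's inequality, one defect is non-generic with probability at most $4ke^{-n/(64k)}$. The $t$ events depend on disjoint sets of crossing pairs.

(b) Each moved vertex lies in at least $n/3$ crossing pairs, at most one of which is fixed. So at least $s(n/3-1)/2$ crossing pairs are moved. On a non-trivial orbit of pairs containing $m$ crossing pairs, the graph is constant with probability at most $2^{-m/2}$. Independence of the orbits gives the first bound. For the second, use $\mathbb P(E\cap E')\le\sqrt{\mathbb P(E)\mathbb P(E')}$ and $\sum_{s\ge0}n^s2^{-sn/26}\le2$.

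For the last claim, take no defects and put $m=\lceil3\log_2n\rceil$. With probability at least $1-2n^{2m}2^{-m^2}\ge1/2$, any two $m$-sets from different parts have both an edge and a non-edge between them. In such a graph every clique or independent set has all but $km$ of its vertices in one part. So every partition without defects arises from $\Pi$ by permuting the parts and moving at most $k^2m$ vertices. There are $e^{O(\log^2n)}$ such partitions, and the claim follows by double counting.
\end{proof}

From now on $\eps>0$ in the definition of a heavy vertex is so small that
\begin{equation}\label{eq:eps}
2^{2k\,h(\eps)}\le e^{1/(400k)}.
\end{equation}
There are at most $2^{h(\eps)n}$ possible sets of defects at a vertex that is not heavy.

\begin{proposition}\label{prop:exact}
Let $\delta>\delta_k$ and $\eta>0$. Let $\cE$ consist of the graphs in $\cA_\delta(n)$ that have no $\eta$-frame without defects. Then $\|\cE\|\le e^{-n/(300k)}|\cT(n)|$.
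\end{proposition}

\begin{proof}
We may assume that $\eta$ is small. By Lemmas~\ref{lem:HJS}, \ref{lem:limit} and~\ref{lem:frame} and by~\eqref{eq:T}, the graphs with no $\eta$-frame contribute at most $n!\,2^{-\zeta\binom n2}|\cT(n)|$ to $\|\cE\|$, for some $\zeta>0$.

Every other graph in $\cE$ has an $\eta$-frame $\Pi$ with at least one defect. It has no wide matching, since $\delta>3\cdot2^{-k}$. By Lemma~\ref{lem:wide}, no vertex is heavy and no defect is generic. Let $t\ge1$ be the largest number of disjoint defects in one part. Then some $2kt$ vertices meet all defects. Given $\Pi$ and $t$, the number of possible sets of defects is thus at most $(n2^{h(\eps)n})^{2kt}\le e^{tn/(300k)}$, by~\eqref{eq:eps}. By Lemma~\ref{lem:random}, these graphs contribute at most
$$\sum_\Pi2^{e(\Pi)}\sum_{t\ge1}e^{tn/(300k)}\cdot2e^{-tn/(130k)}\le e^{-n/(250k)+O(\log^2n)}|\cT(n)|.\qedhere$$
\end{proof}

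\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main1}
Let $r\ge3$ and $c<c_r$, and let $2r-2\le j\le cn$. Then almost every graph $G$ with $\beta_{j-r,j}(I_G)=0$ is an $(r-2,1)$-template. For $n\ge n_0(r,c)$, the proportion of exceptions is at most $e^{-n/(300(r-1))}$.
\end{theorem}

\begin{proof}
Put $\delta=1-c>\delta_k$. A graph with a frame without defects is a template, so the claim follows from~\eqref{eq:sandwich} and Proposition~\ref{prop:exact}.
\end{proof}

\begin{theorem}\label{thm:main2}
Let $r$ and $j$ be as in Theorem~\ref{thm:main1}. For almost every graph $G$ with $\beta_{j-r,j}(I_G)=0$,
\begin{enumerate}
\item $\reg(I_G)=r-1$, and
\item $\beta_{j'-r',j'}(I_G)\ne0$ whenever $2\le r'<r$ and $2r'-2\le j'\le n/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exact} we may assume that $G$ has an $\eta$-frame without defects, with $\eta$ small. Let $s=r'-1\le k-1$. By the counting lemma, there is a positive proportion of $s$-matchings with $x_a,y_a\in V_a$ for all $a\le s$. The average size of their remainders is
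$$\Big(\frac{k-s}k\,2^{-s}+O(\eta)\Big)n<\frac n2.$$
Lemma~\ref{lem:kimura} now gives the second statement. The first follows from it and Lemma~\ref{lem:wood}.
\end{proof}

Proposition~\ref{prop:entropy} bounds $c_r$ from below by the values stated in the introduction. The matching upper bounds come from the next section.

\section{How far along the row can one go?}\label{sec:sharp}

The templates stop being typical once $\cB_j(n)$ contains a family of larger entropy. One such family consists of random graphs of suitable density.

\begin{proposition}\label{prop:random}
Fix $0<q<1$ and $\eps>0$. Let each pair be a non-edge of $G$ independently with probability $q$. With probability tending to $1$, we have $\beta_{j-r,j}(I_G)=0$ for all $j\ge(1-q^k+\eps)n$.
\end{proposition}

\begin{proof}
Call a set $S$ \emph{$s$-acyclic} if $\tilde H_i(\Ind(G[S]))=0$ for all $i<s$. In particular, $0$-acyclic means non-empty. The Mayer--Vietoris sequence gives:
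\begin{enumerate}
\item[($*$)] if $S$ is $s$-acyclic, $v\notin S$, and $S\cap\NN(v)$ is $(s-1)$-acyclic, then $S\cup\{v\}$ is $s$-acyclic.
\end{enumerate}
We first recall a criterion of Meshulam~\cite{Me}: if $S\cap\NN(X)\ne\emptyset$ for all $X\subseteq S$ with $|X|\le2s$, then $S$ is $s$-acyclic. To see this for $s\ge1$, pick $v_0\in S$. Start from $\{v_0\}\cup(S\cap\NN(v_0))$, whose complex is a cone, and add the other vertices one by one. When $v$ is added to the current set $S'$, the set $S'\cap\NN(v)$ contains $S\cap\NN(v,v_0)$. It therefore satisfies the hypothesis for $s-1$, and ($*$) applies by induction.

With probability tending to $1$, the following hold for some constant $K$:
\begin{enumerate}
\item[(i)] $|\NN(X)|\ge(q^k-\eps/2)n$ whenever $|X|\le k$;
\item[(ii)] every $S$ with $|S|\ge\eps n/4$ becomes $k$-acyclic after removing at most $K$ vertices.
\end{enumerate}
Here (i) is Hoeffding's inequality. For (ii), call $X\subseteq S$ \emph{bad} if $|X|\le2k$ and $|S\cap\NN(X)|\le\sqrt n$. Given $S$ and $m$ disjoint sets, consider only their edges to the rest of $S$. These are independent, so the sets are all bad with probability at most $e^{-cmn}$, where $c=c(q,k,\eps)>0$. For a fixed $m>1/c$, a union bound shows that no $S$ of size at least $\eps n/4$ contains $m$ disjoint bad sets. Remove from $S$ a maximal family of disjoint bad sets, which has at most $K=2km$ vertices in total. Meshulam's criterion applies to what is left.

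Now we show by induction on $s\le k$ that $S$ is $s$-acyclic whenever
$$|S\cap\NN(X)|\ge\eps n/4+sK\qquad\text{for all $X\subseteq S$ with $|X|\le s$.}$$
This is clear for $s=0$. For $s\ge1$, remove vertices as in (ii) and add them back one by one. When $v$ is added to the current set $S'$, the set $S'\cap\NN(v)$ satisfies the hypothesis for $s-1$, because $|S\setminus S'|\le K$. So ($*$) applies.

By (i), every $S$ with $|S|\ge(1-q^k+\eps)n$ satisfies the hypothesis for $s=k$. Hochster's formula completes the proof.
\end{proof}

With probability tending to $1$, this random graph has $(1-q+o(1))\binom n2$ edges, and each graph with that many edges has probability $2^{-(h(q)+o(1))\binom n2}$. Therefore
\begin{equation}\label{eq:lower}
|\cB_j(n)|\ge2^{(h(q)-o(1))\binom n2}\qquad\text{for $j\ge(1-q^k+\eps)n$.}
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $c>\min\{1-q_k^k,\sqrt{1-1/k}\}$ and $cn\le j\le n$. Then almost every graph $G$ with $\beta_{j-r,j}(I_G)=0$ has $\reg(I_G)>r-1$, and so is not a template. Consequently, $c_r=1-q_k^k$ for $r\le5$, and $c_r=1-(1+o(1))/(2r)$ as $r\to\infty$.
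\end{theorem}

\begin{proof}
The graphs of regularity at most $r-1$ lie in $\cB_{2k}(n)$, so by Theorem~\ref{thm:main1} there are at most $2|\cT(n)|$ of them. By~\eqref{eq:T}, it suffices to show that $|\cB_j(n)|\ge2^{(1-1/k+\zeta)\binom n2}$ for some $\zeta>0$.

If $c>1-q_k^k$, apply~\eqref{eq:lower} with $q$ slightly smaller than $q_k$. If $c>\sqrt{1-1/k}$, take any graph on the first $j-1$ vertices and leave the others isolated. Every $j$-set then contains an isolated vertex, so its independence complex is a cone. This gives $2^{\binom{j-1}2}$ graphs in $\cB_j(n)$, which is enough.

Comparing with Theorem~\ref{thm:main1}, we get $c_r\le\min\{1-q_k^k,\sqrt{1-1/k}\}$. Proposition~\ref{prop:entropy} gives the last sentence.
\end{proof}

On the first three rows we can also describe what happens above the threshold.

\begin{theorem}\label{thm:phase}
Let $r\in\{3,4,5\}$ and $j/n\to c\in(c_r,1]$, and put $q=\max\{\frac12,(1-c)^{1/k}\}$. Then
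$$|\cB_j(n)|=2^{(h(q)+o(1))\binom n2},$$
and for every $\eta>0$ almost every graph in $\cB_j(n)$ is within cut distance $\eta$ of the constant graphon $1-q$. For every $R$, almost every such graph has $\reg(I_G)>R$.
\end{theorem}

\begin{proof}
The lower bound on $|\cB_j(n)|$ is~\eqref{eq:lower}, applied to numbers slightly larger than $q$. Let $W$ be a limit of $\cB_j(n)$ with $\Ent(W)\ge h(q)$. We show that $W=1-q$. This is clear if $q=1/2$, so assume that $q^k=1-c$.

By~\eqref{eq:sandwich} and Lemma~\ref{lem:limit}, $W$ is $\delta$-admissible for every $\delta<q^k$, and hence for $\delta=q^k$. Also $L\le1-h(q)<1/k$. By Lemma~\ref{lem:gray}, \eqref{eq:u} and~\eqref{eq:jensen}, almost every gray clique satisfies
$$D(x_1)+\dots+D(x_k)\ge k(1-h(q))\ge kL,$$
with equality throughout only if $W(x_1,\cdot)=1-q$ almost everywhere. By Lemma~\ref{lem:greedy}, $D=L$ almost everywhere, so equality does hold. Since $L<1/k$, almost every $x_1$ extends to a set of gray cliques of positive measure. Hence $W=1-q$.

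Lemma~\ref{lem:HJS} and the entropy bound preceding it now give the first two claims. A large graph close to the constant $1-q$ contains an $R$-matching, so its regularity exceeds $R$ by Lemma~\ref{lem:kimura}.
\end{proof}

By passing to subsequences, the last claim holds for any $j$ with $(c_r+\eps)n\le j\le n$.

\section{Small Betti numbers: the Engstr\"om--Orlich conjecture}\label{sec:small}

In this section $j\ge2k$ and $C>0$ are fixed. Write $b(G)=\beta_{j-r,j}(I_G)$, and let $\cB$ be the set of graphs with $b(G)\le Cn^{j-1}$. A $j$-set \emph{contributes} if its term in Hochster's formula is non-zero. Each term is at most $2^j$. By Lemma~\ref{lem:wood}, a contributing set contains a defect, with respect to any partition.

\begin{theorem}\label{thm:conj}
\begin{enumerate}
\item There is an $\alpha=\alpha(C,j)$ such that almost every graph in $\cB$ can be turned into an $(r-2,1)$-template of regularity $r-1$ by changing at most $\alpha n$ edges.
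\item For all $C,\alpha>0$ there is a parabolic Betti number for which almost no graph in $\cB$ is within $\alpha n$ edge changes of a graph of regularity $r-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the second part. Take $j=2k$ so large that $C(j-2)!\,2^{-j}\ge\alpha+2$, and fix an equipartition $\Pi$. A graph with $m$ defects has $b(G)\le2^jmn^{j-2}/(j-2)!$. Taking $m=\lfloor(\alpha+2)n\rfloor$ gives
$$|\cB|\ge n^{(\alpha+2-o(1))n}2^{e(\Pi)}.$$
By Theorem~\ref{thm:main1}, at most $2k^n2^{e(\Pi)}$ graphs have regularity $r-1$. So at most $n^{(\alpha+o(1))n}2^{e(\Pi)}$ graphs are within $\alpha n$ changes of one. This is $o(|\cB|/n!)$, as required.

We prove the first part in three steps.

\emph{Step 1: most defects are controlled by $b(G)$.} By Lemma~\ref{lem:kimura}, a $k$-matching with remainder smaller than $0.9n$ lies in $\Omega(n^{j-2k})$ contributing sets. So a graph in $\cB$ has $O(n^{2k-1})$ such matchings. Since $\delta_k<0.9$, Lemmas~\ref{lem:HJS}, \ref{lem:limit} and~\ref{lem:frame} show that the graphs in $\cB$ with no $\eta$-frame are negligible, for any $\eta>0$.

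By Lemmas~\ref{lem:kimura} and~\ref{lem:wide}, a generic defect lies in at least $\lambda n^{j-2}$ contributing sets, where $\lambda>0$ depends only on $j$. Choose $\eps$ satisfying~\eqref{eq:eps} and $3(2^j+1)\eps\le\lambda/2$, and then choose $\eta$ small. A heavy vertex lies in at least $\lambda'n^{j-1}$ contributing sets, for some $\lambda'>0$. Call a defect \emph{wild} if it is not generic and has no heavy end. Since $b(G)\le Cn^{j-1}$, at most $Kn$ defects are not wild, where $K=j^2C/\lambda+jC/\lambda'$.

Choose a maximum matching of wild defects in each part. Let $t$ be the largest of their sizes and $T$ the set of their vertices. Then $|T|\le2kt$, no vertex of $T$ is heavy, and $G-T$ has at most $Kn$ defects. Suppose that $t\le t_0$ for a constant $t_0$. Then $G$ has at most $(K+2kt_0)n$ defects, and correcting them gives a template. By the counting lemma, $G$ has a $(k-1)$-matching with $x_a,y_a\in V_a$. This matching contains no defect, so it survives, and the template has regularity $r-1$. It remains to show that the graphs with $t>t_0$ are negligible for some $t_0$.

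\emph{Step 2: counting graphs with a given $t$.} Given $\Pi$ and $T$, let $\cF$ be the set of graphs $G-T$ that occur, and let $e_T$ be the number of crossing pairs meeting $T$. By~\eqref{eq:eps}, there are at most $e^{tn/(300k)}$ choices for $T$, the defects meeting $T$, and $t$ disjoint wild defects in one part. Whether these $t$ defects are generic depends only on the crossing pairs meeting $T$. By Lemma~\ref{lem:random}(a), the number of graphs with a given $t$ is at most
\begin{equation}\label{eq:givent}
k^ne^{-tn/(100k)}\max_{\Pi,T}2^{e_T}|\cF|.
\end{equation}
We always have $2^{e_T}|\cF|\le n^{2Kn}2^{e(\Pi)}\le n^{2Kn}|\cB|$. So the graphs with $t\ge n^{1/3}$ are negligible.

For $t<n^{1/3}$ we show in Step 3 that
\begin{equation}\label{eq:repair}
2^{e_T}|\cF|\le4^n|\cB|.
\end{equation}
For a suitable $t_0$, it then follows from~\eqref{eq:givent} that at most $4^{-n}|\cB|$ graphs have $t_0<t<n^{1/3}$. Those with at most $2^n$ automorphisms are therefore negligible. Each of the others has an automorphism moving at least $\sqrt n$ vertices. There are $e^{O(n^{4/3})}$ choices for $\Pi$, the defects and this automorphism. By Lemma~\ref{lem:random}(b), each choice gives at most $2^{e(\Pi)-n^{3/2}/13}$ graphs, so these are negligible too.

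\emph{Step 3: proof of~\eqref{eq:repair}.} For each $F\in\cF$ fix a graph $G$ that gives rise to it. We correct some defects of $F$ to obtain a graph $F^*$ with
\begin{equation}\label{eq:Fstar}
b(F^*)\le Cn^{j-1}-\tfrac\lambda2n^{j-3/2}.
\end{equation}

If $G$ has a heavy vertex $v$, correct all defects at $v$. The sets avoiding $v$ contribute at most $b(G)-\lambda'n^{j-1}$ in total. A contributing set containing $v$ must now contain a defect that avoids $v$, and there are at most $Kn^{j-2}$ such sets. So~\eqref{eq:Fstar} holds.

If $G$ has no heavy vertex, then all defects of $F$ are generic in $G$. If there are fewer than $\sqrt n$ of them, correct them all, so that $b(F^*)=0$. Otherwise correct $\lceil\sqrt n\rceil$ of them. The number of $j$-sets containing a given one together with another defect of $F$ or a vertex of $T$ is at most
$$2\eps n^{j-2}+Kn^{j-3}+|T|n^{j-3}\le3\eps n^{j-2}.$$
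So each corrected defect is the only defect in at least $(\lambda-3\eps)n^{j-2}$ contributing sets of $F$, and these stop contributing. It lies in at most $3\eps n^{j-2}$ sets with further defects, and each of those gains at most $2^j$. By the choice of $\eps$, we get~\eqref{eq:Fstar} again.

Now extend $F^*$ to $[n]$, with no defects at $T$ and with arbitrary crossing pairs meeting $T$. This increases $b$ by at most $2^j|T|Kn^{j-2}=O(n^{j-5/3})$. By~\eqref{eq:Fstar}, all $2^{e_T}$ extensions lie in $\cB$. Each $F^*$ comes from at most $n2^n+n^{2\sqrt n+2}\le4^n$ graphs $F$, which proves~\eqref{eq:repair}.
\end{proof}

\section{Concluding remarks}\label{sec:last}

For $r\ge6$ we have proved that
$$1-\gamma_k\le c_r\le\min\big\{1-q_k^k,\ \sqrt{1-1/k}\big\},$$
and that the upper bound exceeds $c_r$ by $o(1/r)$. The two terms in the minimum come from different graphs. On rows $3$, $4$ and $5$ the templates are overtaken by random graphs of constant density. Since $q_k^k$ is exponentially small in $k$, these cannot be the first competitors on rows of large index. There, graphs with about $n/(2k)$ isolated vertices take over earlier.

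We do not know whether the templates stop being typical exactly at $c_rn$ on every row. A proof along our lines would need an analogue of Proposition~\ref{prop:random} for the extremal admissible graphons. The obstacle is that such a graphon might equal $1$ on a set of positive measure, and this could create homology that Lemma~\ref{lem:kimura} does not detect.

\end{document}
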